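# Relaxation and self-sustained oscillations in resonant tunneling heterostructures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Presilla–Sjöstrand model of a biased double barrier without assuming that the resonance is narrow compared with the Fermi energy. For the one mode equation with constant coefficients, we prove that a unique fixed point attracts every solution, for any width, interaction strength and energy distribution. When there are several fixed points, the usual slope criterion for stability can fail, and at zero temperature a single resonance can sustain a stable periodic oscillation. We then derive the one mode equation from the nonlinear Schrödinger equation, uniformly in time, for wide barriers and low doping. Both relaxation and permanent oscillation follow for the Schrödinger equation itself.

## I. Introduction

Electrons stored in the well of a double barrier raise the resonance through which they tunnel. This feedback produces the hysteresis observed in current-voltage characteristics [1]. Whether it can also keep the charge oscillating at constant bias is an old question. Such oscillations appear in Wigner function simulations [2], in simulations with a magnetic field [3], and in a phenomenological iterated map [4].

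Building on [5], Presilla and Sjöstrand [6] described the device by a nonlinear Schrödinger equation and reduced it heuristically to an equation for the amplitude of one resonant mode. In the limit of small resonance width they found that a fixed point is stable exactly when the self-consistency equation has positive slope. They concluded that oscillations are damped. At general width they showed only that negative slope implies instability.

Rigorous work has since treated the nonlinear stationary problem [7] and the linear adiabatic evolution of resonances [8–10]. The absence of error bounds for the reduction of [6] is discussed in [10]. For the nonlinear dynamics, the closest result known to us is that of Cornean and Marcelli [11]. They prove convergence to a steady state in a tight-binding model when the interaction times the integrated local propagator is small, and they leave strong interaction open.

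We obtain three results, none of which needs weak interaction.

*i)* If the one mode equation has only one fixed point, all solutions converge to it (Proposition III.1). This is a global statement, valid at every width. The hypothesis is also necessary, so it cannot be weakened.

*ii)* At zero temperature the slope criterion is exact at every width unless the self-consistent level lies between $E_F/3$ and $E_F/2$, where $E_F$ is the Fermi energy. In that interval it can fail, and there are stable periodic solutions (Propositions IV.1 and V.1).

*iii)* For a family of devices with wide barriers and with $E_F$ comparable to the width, the Schrödinger equation of [6] follows the one mode equation for all times. Its solutions converge in case *i)*, and oscillate forever when started near the cycles of *ii)* (Propositions VIII.1 and VIII.2).

The proof of *i)* uses the phase factor familiar from photon-assisted tunneling [12] and the Plancherel argument behind the circle criterion of control theory [13]. The new observation is that the resulting frequency condition is equivalent to uniqueness of a simple fixed point. The sign arguments for *ii)* are in the spirit of Penrose [14]. For *iii)* we use transparent boundary conditions and a Feshbach reduction, as in [7,9], and a Duhamel equation with integrable kernel, as in [11].

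Section II sets up the equations. Section III proves global attraction, Section IV treats linear stability, and Section V constructs the oscillations. The device is chosen in Section VI and its propagator is estimated in Section VII. Section VIII justifies the one mode approximation, and Section IX discusses the scope of the results.

## II. Definition of the model

We use the model of [6], with $\hbar=2m^*=1$. The barriers are $[a,b]$ and $[c,d]$, and the bias is $\Delta V$. Put $L=b-a$, $d-c=\theta L$ and $\mu=\Delta V/(1+\theta)$. The band profile is

$$
V(x)=\begin{cases}0&x<a,\\ V_0-\mu(x-a)/L&a<x<b,\\ -\mu&b<x<c,\\ V_0-\mu-\mu(x-c)/L&c<x<d,\\ -\Delta V&x>d.\end{cases}
$$

Let $\chi$ be continuous, zero outside $I=[a,d]$, equal to 1 on $[b,c]$, and affine on each barrier. With $H=-\partial_x^2+V$, the electrons entering from the left at energy $E$ obey

$$
i\partial_t\phi=(H+\eta_L s(t)\chi)\phi,\qquad s(t)=\int dE\,g(E)\int_Jdx\,|\phi(x,t,E)|^2. \tag{2.1}
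$$

Here $J=[(a+b)/2,(c+d)/2]$ and $\eta_L=8\pi a_B^{-1}\theta L/(1+\theta)$, where $a_B$ is the effective Bohr radius. At zero temperature, $g(E)=(E_F-E)/2\pi$ on $[0,E_F]$ and $g=0$ elsewhere.

The one mode equation is

$$
\partial_tz=\mathcal V(z):=[-\gamma+i(E-U)]z+B(E),\qquad U=E_0+\eta\|z\|^2, \tag{2.2}
$$

in $\mathcal H=L^2(g\,dE)$, whose scalar product is linear in the first factor. The width $\Gamma=2\gamma>0$ and the driving term $B$ are independent of the charge, as in the first part of Section VIII of [6]. We allow any $g\ge0$, $B\in\mathcal H$, $E_0\in\mathbb R$ and $\eta>0$. Solutions are understood in the Duhamel sense. They satisfy

$$
\frac d{dt}\|z\|^2=-2\gamma\|z\|^2+2\,\mathrm{Re}\langle z|B\rangle, \tag{2.3}
$$

so they are global and bounded.

Set $G=g|B|^2$ and $S_u(E)=[\gamma-i(E-u)]^{-1}$. For real $u$ define

$$
F(u)=\int G\,S_u\,dE=P(u)+iQ(u),\qquad \Phi(u)=E_0-u+\frac\eta\gamma P(u). \tag{2.4}
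$$

The fixed points are the functions $S_uB$ with $\Phi(u)=0$, and $u$ is the corresponding value of $U$. The slope considered in [6] is $-\Phi'(u)$. A fixed point is called *stable* if its linearization has spectrum in the open left half-plane.

By the *zero temperature model* we mean (2.2) with

$$
B=1,\qquad g=G=G_0,\qquad G_0(E)=\sqrt E\,(1-E)\,1_{[0,1]}(E). \tag{2.5}
$$

This is the supply function of [6] near the band edge, with energies in units of $E_F$. We derive it in Section VIII.

## III. Global attraction by a unique fixed point

Assume that $\Phi$ has exactly one zero $u$. Since $P$ is bounded, the continuous function

$$
m(\xi)=-\Phi(u+\xi)/\xi,\qquad m(0)=-\Phi'(u),
$$

is positive for $\xi\ne0$ and tends to 1 at infinity.

Put $z_*=S_uB$ and $A=-1/S_u$. For a solution $z$, define

$$
\sigma=U-u,\qquad v=e^{i\int_0^t\sigma},\qquad q=\sigma v=-i\dot v,\qquad Y=v\,(z-z_*).
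$$

By (2.3), $\dot\sigma+2\gamma\sigma=2\eta\,\mathrm{Re}\langle z-z_*|B\rangle$. Multiplying by $\sigma$ and using (2.2), we get the exact equations

$$
\dot Y=AY-iqz_*,\qquad \frac12\frac d{dt}|q|^2+2\gamma|q|^2=2\eta\,\mathrm{Re}\big(\bar q\,\langle Y|B\rangle\big). \tag{3.1}
$$

The first equation is linear. It gives $\langle Y|B\rangle=k_0+k*q$, where, for $t\geq0$,

$$
k_0(t)=\langle e^{tA}Y(0)|B\rangle,\qquad k(t)=-i\langle e^{tA}z_*|B\rangle,
$$

and $k$ and $q$ are extended by zero to $t<0$. Both $k_0$ and $k$ are $O(e^{-\gamma t})$.

Since $S_{u+\xi}-S_u=-i\xi S_{u+\xi}S_u$, we have

$$
\hat k(\xi)=\int_0^\infty k(t)e^{-i\xi t}dt=\frac{F(u+\xi)-F(u)}\xi,\qquad \gamma-\eta\,\mathrm{Re}\,\hat k(\xi)=\gamma\,m(\xi). \tag{3.2}
$$

Integrate the second equation in (3.1) over $[0,T]$, and put $q_T=q1_{[0,T]}$. By causality, $k*q=k*q_T$ on this interval. Plancherel's formula gives

$$
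\frac\gamma\pi\int m(\xi)|\hat q_T(\xi)|^2d\xi\le\frac12\sigma(0)^2+2\eta\int_0^T|q\,k_0|\,dt. \tag{3.3}
$$

The right side is bounded independently of $T$, because $q$ is bounded.

Let $\hat\rho\in C_0^\infty(\mathbb R\setminus\{0\})$. Then (3.3) and Fatou's lemma give $\rho*q\in L^2$. This function is Lipschitz, so it tends to zero at infinity.

Now take any sequence $t_n\to\infty$. Since $|v|=1$ and $\dot v$ is bounded and Lipschitz, a subsequence of $v(t_n+\cdot)$ converges in $C^1_{\rm loc}$ to a bounded function $v_\infty$. We have $\rho*\dot v_\infty=0$ for every such $\rho$. Hence the Fourier transform of $v_\infty$ is supported at the origin, and $v_\infty$ is constant. It follows that $q(t)\to0$, and (3.1) gives $Y(t)\to0$.

If $\Phi'(u)\ne0$, then $m\ge m_0>0$, and we can obtain a rate. Repeat the calculation for $q_\alpha=e^{\alpha t}q$, with $0<\alpha<\gamma$. With norms taken on $[0,T]$,

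$$
\big(2\gamma m_0-\alpha-2\eta\|(e^{\alpha t}-1)k\|_{L^1}\big)\|q_\alpha\|_{L^2}^2\le\tfrac12\sigma(0)^2+2\eta\|e^{\alpha t}k_0\|_{L^2}\|q_\alpha\|_{L^2}.
$$

For small $\alpha$, the bracket is positive uniformly in $T$. Thus $\|q_\alpha\|_{L^2}\le C(|\sigma(0)|+\|Y(0)\|)$, and (3.1) gives the same bound for $e^{\alpha t}\|Y(t)\|$.

The linearized equation also satisfies (3.1), with $Y=\delta z$ and $q=2\eta\,\mathrm{Re}\langle\delta z|z_*\rangle$. It therefore decays exponentially too. We have proved the following.

**Proposition III.1.** *If (2.2) has exactly one fixed point $z_*$, every solution converges to $z_*$ in $\mathcal H$. If moreover $\Phi'(u)\ne0$, then $z_*$ is stable, and there are $C,\alpha>0$ such that every solution satisfies*

$$
\|z(t)-z_*\|\le Ce^{-\alpha t}\big(\|z(0)-z_*\|+\|z(0)-z_*\|^2\big).
$$

Thus undamped motion is possible only for biases at which several steady states coexist.

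## IV. Fixed points and linearizations at arbitrary width

Let $z_*=S_uB$ be any fixed point. The complexified linearization is

$$
(y_1,y_2)\mapsto(Ay_1-i\eta\kappa z_*,\ \bar Ay_2+i\eta\kappa\bar z_*),\qquad \kappa=\langle y_1|z_*\rangle+\langle y_2|\bar z_*\rangle.
$$

It is a rank one perturbation of $\mathrm{diag}(A,\bar A)$. Its spectrum in $\mathrm{Re}\,\lambda>-\gamma$ consists of the zeros of the perturbation determinant, counted with algebraic multiplicity [15]. Each eigenspace there is one-dimensional, and its nonzero elements have $\kappa\ne0$.

The determinant, found in [6], can be written

$$
D=1-\int_0^\infty\frac{d\nu(x)}{\zeta+x^2},\qquad \zeta=(\gamma+\lambda)^2,\qquad d\nu=2\eta\,x\,\frac{G(u+x)-G(u-x)}{\gamma^2+x^2}\,dx. \tag{4.1}
$$

Here $\zeta\in\mathbb C\setminus(-\infty,0]$. At $\lambda=0$ we have $D=-\Phi'(u)$, and $D\to1$ as $|\lambda|\to\infty$ in $\mathrm{Re}\,\lambda\ge-\gamma/2$.

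Suppose that $\nu\ge0$ on $(0,x_0)$ and $\nu\le0$ on $(x_0,\infty)$. If $x_0<\infty$, then

$$
(\zeta+x_0^2)D=\zeta+x_0^2-\int d\nu-\int\frac{(x_0^2-x^2)\,d\nu}{\zeta+x^2}.
$$

The last measure is nonnegative. Hence this function has no nonreal zero and increases for $\zeta>0$. If $x_0=\infty$, the same holds for $D$ itself, unless $D\equiv1$. In either case, there is a zero with $\mathrm{Re}\,\lambda\ge0$ exactly when $\Phi'(u)\ge0$.

For $G=G_0$ and $0<x<\min(u,1-u)$,

$$
G_0(u+x)^2-G_0(u-x)^2=2x\,[x^2-(1-u)(3u-1)]. \tag{4.2}
$$

For the remaining $x$, we have $\nu\ge0$ if $u\le1/2$ and $\nu\le0$ if $u\ge1/2$. Consequently $\nu$ has constant sign unless $1/3<u<1/2$. In that interval it changes sign once, from negative to positive.

**Proposition IV.1.** *Suppose that $G(u+x)-G(u-x)$ has constant sign for $x>0$, or changes sign once from positive to negative. Then, for all $\gamma$ and $\eta$, a fixed point at level $u$ is stable if and only if $\Phi'(u)<0$. In the zero temperature model this applies whenever $u\notin(1/3,1/2)$.*

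## V. Self-sustained oscillations

We now work in the zero temperature model. Since $E$ is bounded, $\mathcal V$ is a polynomial vector field on the real Hilbert space $\mathcal H$.

We use the Bogdanov–Takens theorem in the following form [16]. Consider a sufficiently smooth family $\dot x_1=x_2$, $\dot x_2=N(x,\alpha)$, with $\alpha\in\mathbb R^2$ and

$$
N(x,0)=n_{20}x_1^2+n_{11}x_1x_2+n_{02}x_2^2+O(|x|^3).
$$

Let $\mathrm{tr}$ and $\det$ denote the trace and determinant of its Jacobian. Assume that $n_{20}n_{11}<0$ and that $(x,\alpha)\mapsto(x_2,N,\mathrm{tr},\det)$ is regular at the origin. Then there is an open set of parameters, accumulating at 0, for which the system has a small hyperbolic attracting cycle. The cycle surrounds an equilibrium with $\mathrm{tr}>0$ and $\det>0$.

We first locate a double zero eigenvalue. For real $\lambda$, (4.1) gives

$$
(\lambda+2\gamma)D=\lambda+2\gamma-2\eta\,\mathrm{Re}\,\frac{F(u-i\lambda)-F(u)}{-i\lambda}=\sum_jd_j\lambda^j,
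$$

where

$$
d_0=2(\gamma-\eta P'),\quad d_1=1-\eta Q'',\quad d_2=\frac\eta3P''',\quad d_3=\frac\eta{12}Q''''. \tag{5.1}
$$

Near $u=1/3$ and $\gamma=0$, $F(u)$ is the value at $u-i\gamma$ of the holomorphic function $\pi G_0+iQ_0$. Here

$$
\begin{aligned}
Q_0(u)&=\mathrm{p.v.}\!\int_0^1\frac{G_0(E)}{E-u}\,dE=-\frac23+(1-u)\Big(2+\sqrt u\,\ln\frac{1-\sqrt u}{1+\sqrt u}\Big)\\
&=\frac43-4u+\sum_{j\ge2}\frac{4u^j}{(2j-3)(2j-1)}.
\end{aligned}
$$

At $u=1/3$ we therefore have

$$
G_0'=0,\quad G_0''=-\tfrac{3\sqrt3}2,\quad G_0'''=\tfrac{9\sqrt3}2,\quad Q_0''>0,\quad Q_0'''>0,\quad Q_0''''>0. \tag{5.2}
$$

By the implicit function theorem, for small $\gamma>0$ the equation $P'=\gamma Q''$ has a solution $u_\gamma\to1/3$. Choose $\eta_\gamma=1/Q''(u_\gamma)$, and choose $E_0$ so that $\Phi(u_\gamma)=0$. Then $d_0=d_1=0$ and $d_2>0$. We call this the *critical point*.

There are no other eigenvalues in $\mathrm{Re}\,\lambda>-\gamma$. To see this, put $d\tilde\nu=(\gamma^2+x^2)^{-2}d\nu$. The double zero implies $\int d\tilde\nu=0$. By Section IV, there is $x_0\ge0$ such that $(x^2-x_0^2)d\tilde\nu$ is a nonzero positive measure. Taylor's formula at $\zeta=\gamma^2$ gives

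$$
D=-(\zeta-\gamma^2)^2\int\frac{d\tilde\nu}{\zeta+x^2}=\frac{(\zeta-\gamma^2)^2}{\zeta+x_0^2}\int\frac{(x^2-x_0^2)\,d\tilde\nu}{\zeta+x^2}.
$$

The last integral does not vanish on $\mathbb C\setminus(-\infty,0]$.

Fix such a $\gamma$ and let $(E_0,\eta)$ vary. The center manifold theorem [17] gives a locally invariant, exponentially attracting two-dimensional manifold of any prescribed finite smoothness. It contains all nearby fixed points.

At the critical point the zero eigenvalue has one Jordan block, and $dU$ does not vanish on its eigenvector. Thus $x_1=U-u_\gamma$ and $x_2=\dot U$ are coordinates on the manifold. The reduced equation has the form $\dot x_1=x_2$, $\dot x_2=N$.

The coefficients $n_{20}$ and $n_{11}$ can be read from $D$. Parametrize the fixed points by $(u,\eta)$, so that $E_0=u-\eta P(u)/\gamma$. At the critical point $\partial_uE_0=0$. Since $\det=-\partial_{x_1}N$ and $\mathrm{tr}=\partial_{x_2}N$, we have there

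$$
\partial_u\det=-2n_{20},\qquad \partial_u\mathrm{tr}=n_{11}.
$$

The two reduced eigenvalues are the two small zeros of $D$. By Weierstrass preparation,

$$
(\lambda+2\gamma)D=(\lambda^2-\lambda\,\mathrm{tr}+\det)(e_0+e_1\lambda+\cdots), \tag{5.3}
$$

with $e_0=d_2$ and $e_1=d_3$ at the critical point. Differentiating $d_0=e_0\det$ and $d_1=e_1\det-e_0\,\mathrm{tr}$, we find

$$
n_{20}=\frac{3P''}{P'''},\qquad n_{11}=\frac{3Q'''-\frac12n_{20}Q''''}{P'''}. \tag{5.4}
$$

By (5.2), $n_{20}\to-1$ as $\gamma\to0$, while $n_{11}$ has a positive limit. Hence $n_{20}n_{11}<0$ for small $\gamma$.

It remains to check regularity. The function $N(x_1,0)$ vanishes on the hypersurface $\Phi(u_\gamma+x_1)=0$, and $\partial_{E_0}\Phi=1$. It is therefore a smooth multiple of $\Phi$. The multiplier is nonzero at the critical point because $n_{20}\ne0$. Thus $\partial_{E_0}N\ne0$, and it suffices to show that $(\mathrm{tr},\det)$ are coordinates on the surface of fixed points. By (5.3), this follows from

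$$
\frac{\partial(d_0,d_1)}{\partial(u,\eta)}=2\eta(P''Q''-P'Q''')\longrightarrow2\pi G_0''(1/3)\ne0\qquad(\gamma\to0).
$$

The theorem applies. Its cycle is exponentially stable in $\mathcal H$, because the center manifold attracts exponentially. At the enclosed equilibrium, $-2\gamma\Phi'(u)=d_0=e_0\det>0$.

**Proposition V.1.** *For every sufficiently small $\gamma>0$, there is a nonempty open set of $(E_0,\eta)$ for which the zero temperature model has an exponentially orbitally stable periodic solution with nonconstant charge. For these parameters there is also an unstable fixed point with $\Phi'(u)<0$, so the slope criterion fails.*

## VI. The resonance and the choice of the device

We return to (2.1) at zero temperature. Fix $a_B$, $V_0$ and $c-b$. Let $E^w$ be the lowest eigenvalue of the square well with potential 0 on $[b,c]$ and $V_0$ elsewhere. We assume

$$
E^w\le V_0/25, \tag{6.1}
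$$

which holds if the well is wide enough.

Fix arbitrary target parameters $\gamma,\eta>0$ and $E_0\in\mathbb R$. We shall choose $\theta$, $\mu$ and $E_F$ as functions of $L\to\infty$. Constants below are independent of $L$. We restrict to the rectangle $1\le\theta\le3$, $|\mu-E^w|\le\mu_0$, with $\mu_0$ fixed and small.

Let $h$ be the Neumann realization of $H$ on $I$. Denote its lowest eigenvalue by $\lambda_0$ and its positive normalized ground state by $e$. Eigenfunctions with eigenvalue below $V_0/2$ decay exponentially away from the well, uniformly in $L$. Near the well, $V+\mu$ converges to the square well potential. Compactness and the min-max principle then give, uniformly on the rectangle,

$$
\lambda_0=E^w-\mu+o(1),\qquad e(b)\asymp e(c)\asymp1.
$$

They also give a lower bound $2c_0>0$ for the second eigenvalue. We take $c_0<\Delta V/2$. The exponential decay implies

$$
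\|(\chi-1)e\|+\|(1_J-1)e\|\to0. \tag{6.2}
$$

On the barriers, (6.1) gives $0.81V_0\le V-\lambda_0\le1.21V_0$. Put $p=e(a)$, $r=e(d)$ and $\ell=\sqrt{V_0}L$. Comparison with hyperbolic cosines yields

$$
C^{-1}e^{-1.1\ell}\le p\le Ce^{-0.9\ell},\qquad C^{-1}e^{-1.1\theta\ell}\le r\le Ce^{-0.9\theta\ell}. \tag{6.3}
$$

For $\mathrm{Im}\,E>0$, solving the equation outside $I$ gives

$$
R(E):=1_I(H-E)^{-1}1_I=M(E)^{-1},
$$

where

$$
M(E)=h-E-i\sqrt E\,\delta_a\otimes\delta_a-i\sqrt{E+\Delta V}\,\delta_d\otimes\delta_d. \tag{6.4}
$$

We regard $M$ as a map $H^1(I)\to H^1(I)^*$ and extend it continuously to real $E$. The square roots have nonnegative imaginary parts. Tensor products and the pairing $(f_1,f_2)=\int_If_1f_2$ are bilinear.

For real $E$, the boundary terms in (6.4) have nonnegative real part. Hence, for $|E|\le c_0$, $M$ is uniformly coercive on $H^1\cap e^\perp$. Let $R_\perp:(H^1)^*\to H^1$ be its uniformly bounded inverse on that subspace. Define

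$$
\beta=-i\sqrt E\,p\,\delta_a-i\sqrt{E+\Delta V}\,r\,\delta_d,\qquad \tilde e=e-R_\perp\beta,\qquad \Sigma=(\beta,\tilde e).
$$

Eliminating the component in $e^\perp$ gives, wherever $\mathcal D\ne0$,

$$
R=R_\perp+\frac{\tilde e\otimes\tilde e}{\mathcal D},\qquad \mathcal D=\lambda_0-E+\Sigma(E). \tag{6.5}
$$

At $E=0$ only the boundary term at $d$ remains. The rank one resolvent formula gives

$$
\Sigma(0)=\frac{-i\sqrt{\Delta V}\,r^2}{1-i\sqrt{\Delta V}\,n},\qquad n=\big(\delta_d,(h|_{e^\perp})^{-1}\delta_d\big)\in[0,C].
$$

Thus $-\mathrm{Im}\,\Sigma(0)\asymp|\Sigma(0)|\asymp r^2$. We define

$$
\lambda_*=\lambda_0+\Sigma(0),\qquad E_F=-\mathrm{Im}\,\lambda_*/\gamma.
$$

Consider the two continuous functions of $(\mu,\theta)$

$$
\mathrm{Re}\,\lambda_*-E_0E_F=E^w-\mu+o(1),\qquad \ln\frac{\eta_Lp^2}{2\pi^2\eta\sqrt{E_F}}=2\ln p-\ln r+O(\ln L).
$$

For large $L$, the first has opposite signs at $\mu=E^w\pm\mu_0$. By (6.3), the second is negative at $\theta=1$ and positive at $\theta=3$. The Poincaré–Miranda theorem gives a common zero.

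**Proposition VI.1.** *For all large $L$, one can choose $\theta\in[1,3]$, $\Delta V$ and $E_F$ so that*

$$
\lambda_*=(E_0-i\gamma)E_F,\qquad \eta_Lp^2=2\pi^2\eta\sqrt{E_F}. \tag{6.6}
$$

*For this choice,*

$$
E_F\asymp r^2\asymp L^2p^4\le CL^2e^{-3.6\ell},\qquad \lambda_0=O(E_F),\qquad r/p\to0. \tag{6.7}
$$

From now on we use these devices.

## VII. The resolvent and the propagator

Put $\Pi=e\otimes e$ and $R_1=R-\Pi/(\lambda_*-E)$. We estimate the energy derivative $R_1'$ in Hilbert–Schmidt norm on $L^2(I)$.

First let $|E|\le c_0$. Since $r\le p$, we have $\|\beta\|\le Cp$ and $\|\beta'\|\le Cp|E|^{-1/2}$ in $(H^1)^*$. Also $R_\perp'=-R_\perp M'R_\perp=O(|E|^{-1/2})$. Therefore

$$
\|\tilde e-e\|\le Cp,\qquad \|\partial_E\tilde e\|\le Cp|E|^{-1/2},\qquad |\Sigma'|\le Cp^2|E|^{-1/2}.
$$

Let $\omega=E_F+|E|\asymp|\lambda_*-E|$. Using $p^2\asymp\sqrt{E_F}/L$, we get $|\Sigma(E)-\Sigma(0)|\le C\omega/L$. Thus

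$$
\mathcal D=(\lambda_*-E)(1+O(1/L)). \tag{7.1}
$$

Now differentiate

$$
R_1=R_\perp+\frac{\tilde e\otimes\tilde e-\Pi}{\mathcal D}+\Pi\Big(\frac1{\mathcal D}-\frac1{\lambda_*-E}\Big).
$$

Since $p\ll1/L$ and $|I|\le CL$, the preceding bounds give

$$
\|R_1'\|_{HS}\le\frac C{L\omega^2}\Big(1+\sqrt{E_F/|E|}\Big)+CL|E|^{-1/2}. \tag{7.2}
$$

For the other energies, we prove the kernel bound

$$
|R(x,x';E)|\le CL^2e^{2\ell}(1+|E|)^{-1/2},\qquad |E|\ge c_0. \tag{7.3}
$$

Let $Mw=\delta_{x'}$. If $E\le-c_0$, then $h-E\ge c_0/2$. Coercivity and the Sobolev inequality give

$$
C^{-1}(1+|E|)^{1/2}\|w\|_\infty^2\le\mathrm{Re}(Mw,\bar w)\le\|w\|_\infty,
$$

which proves (7.3) in this case.

If $E\ge c_0$, taking imaginary parts gives

$$
\sqrt E\,|w(a)|^2+\sqrt{E+\Delta V}\,|w(d)|^2\le\|w\|_\infty.
$$

Put $\kappa=\max(E,V_0)^{1/2}$, $X=1+(\kappa\|w\|_\infty)^{1/2}$ and $f=|w'|^2+\kappa^2|w|^2$. The boundary conditions imply $f(a),f(d)\le CX^2$. Recall that $w'$ has a unit jump at $x'$. We treat three regions.

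*i)* On $[a,c]$, away from $x'$, we have $|f'|\le\kappa^{-1}|V-E+\kappa^2|f\le2\sqrt{V_0}f$. Hence $\kappa|w|\le Ce^\ell X$.

*ii)* On the part of $[c,d]$ where $V\le E$, the quantity $|w'|^2+(E-V)|w|^2$ is nondecreasing away from $x'$, because $V'<0$. Going backwards from $d$, it is bounded by $CX^2$. For $E\ge2V_0$ this gives $\kappa|w|\le CX$. For $E\le2V_0$, integration of $w'$ gives $\kappa|w|\le CLX$.

*iii)* On the rest of $[c,d]$, which is empty unless $E<V_0$, we have $|w|''\ge-\delta_{x'}$. Thus $|w|$ exceeds the larger of its endpoint values by at most $3L$.

Together these give $\kappa\|w\|_\infty\le CLe^\ell X$, and (7.3) follows. A solution of $Mw=0$ has zero Cauchy data by the same flux identity. Thus the Fredholm operator $M(E)$ is invertible for every real $E$, and $R$ is continuous up to the real axis.

For $|E|\ge c_0$, the identity $R'=-RM'R$ and (7.3) give

$$
\|R_1'\|_{HS}\le CL^6e^{4\ell}\,\frac{1+|E+\Delta V|^{-1/2}}{1+|E|}.
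$$

Combining this with (7.2) and (6.7), we obtain

$$
E_F^{4/3}\|R_1'\|_{L^{3/2}(\mathbb R;HS)}\le C/L+CL^9e^{-0.8\ell}\le C'/L. \tag{7.4}
$$

Introduce $\tau=E_Ft$ and $\epsilon=E/E_F$. For $\tau\ge0$ write

$$
K(\tau)=1_Ie^{-i\tau H/E_F}1_I=e^{-(\gamma+iE_0)\tau}\Pi+K_1(\tau). \tag{7.5}
$$

Then $\|K_1\|\le2$, and the Fourier transform of $iK_1$ is $E_FR_1(E_F\epsilon)$. The Hausdorff–Young inequality for Hilbert space valued functions, with (7.4), gives $\|\tau K_1\|_{L^3}\le C/L$. By Hölder's inequality,

$$
\int_0^\infty\|K_1\|\,d\tau\le2T+CL^{-1}T^{-1/3}
$$

for every $T>0$. We choose $T=L^{-3/4}$.

Finally, extend $e$ by zero. By (6.5), its spectral measure for $H$ has density $\pi^{-1}\mathrm{Im}\,\mathcal D^{-1}$ on $|E|\le c_0$. By (7.1), the rescaled density converges locally uniformly to a Lorentzian of mass one. The rescaled measures are therefore tight, so the functions $\tau\mapsto K_1(\tau)e$ are uniformly equicontinuous as $L\to\infty$. An $L^1$ bound then controls their values.

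**Proposition VII.1.** *We have*

$$
\int_0^\infty\|K_1(\tau)\|\,d\tau\le CL^{-3/4},\qquad \lim_{L\to\infty}\sup_{\tau\ge0}\|K_1(\tau)e\|=0.
$$

*For fixed large $L$, $K_1(\tau)e\to0$ as $\tau\to\infty$.*

## VIII. One mode approximation for all times

Let $\psi_E$ be the scattering state of $H$ with incoming wave $(4\pi\sqrt E)^{-1/2}e^{i\sqrt E(x-a)}$, normalized as in [6]. On $I$, the boundary condition at $a$ gives

$$
\psi_E=-i\pi^{-1/2}E^{1/4}R(E)\delta_a.
$$

Define $\varphi$ by

$$
\phi(x,t,E)=e^{-iEt}\,\frac{pE^{1/4}}{\sqrt\pi\,E_F}\,\varphi(x,\tau,\epsilon). \tag{8.1}
$$

We take $\mathcal H=L^2(G_0\,d\epsilon)$ and regard $\varphi(\tau)$ as an element of $\mathcal X=\mathcal H\otimes L^2(I)$. Equation (6.6) gives the exact relation

$$
\eta_Ls(t)/E_F=\eta\|1_J\varphi(\tau)\|_{\mathcal X}^2. \tag{8.2}
$$

Let $\varphi_{sc}=-iE_Fp^{-1}R(E_F\epsilon)\delta_a$ be the function corresponding to $\psi_E$. For $0\le E\le E_F$, we have $\tilde e(a)=p+O(p\sqrt{E_F}+r)=p(1+o(1))$. Since $E_F/p\to0$, (6.5) and (7.1) imply

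$$
\|\varphi_{sc}-S_{E_0}e\|_{\mathcal X}\to0. \tag{8.3}
$$

Given $z_0\in\mathcal H$, put $y=z_0-S_{E_0}$ and take the initial condition $\varphi(0)=\varphi_{sc}+ye$. Outside $I$ this means $\phi(0)=\psi_E$. The choice $y=0$ corresponds to switching on the interaction at time zero.

With $\mathcal N(\varphi)=\eta\|1_J\varphi\|^2\chi\varphi$, Duhamel's formula for (2.1) reads

$$
\varphi(\tau)=\varphi_{sc}+e^{i\epsilon\tau}yK(\tau)e-i\int_0^\tau e^{i\epsilon(\tau-\tau')}K(\tau-\tau')\mathcal N(\varphi(\tau'))\,d\tau'. \tag{8.4}
$$

By contraction it has a unique local continuous solution, which extends as long as it stays bounded. This solution also determines $\phi$ outside $I$.

Insert (7.5) and put $A_0=-1/S_{E_0}$. Then $\varphi=z_Le+\mathcal R$, where

$$
z_L=S_{E_0}+e^{\tau A_0}y-i\int_0^\tau e^{(\tau-\tau')A_0}(\mathcal N(\varphi),e)\,d\tau',
$$

$$
\mathcal R=\varphi_{sc}-S_{E_0}e+e^{i\epsilon\tau}yK_1(\tau)e-i\int_0^\tau e^{i\epsilon(\tau-\tau')}K_1(\tau-\tau')\mathcal N(\varphi)\,d\tau'. \tag{8.5}
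$$

Differentiating the first formula gives

$$
\dot z_L=\mathcal V(z_L)+\mathcal E,\qquad \mathcal E=-i\big[(\mathcal N(z_Le+\mathcal R),e)-\eta\|z_L\|^2z_L\big], \tag{8.6}
$$

where $\mathcal V$ is the vector field of the zero temperature model.

Let $\rho=\max(\|z_0\|,(\|1\|_{\mathcal H}+1)/\gamma)$. As long as $\|\varphi\|\le\rho+1$, Proposition VII.1 and (8.3) give $\|\mathcal R\|\le\delta_L$, where $\delta_L\to0$ independently of time. We take $\delta_L$ large enough to bound also $\int\|K_1\|$ and the left side of (6.2). Then $\|\mathcal E\|\le C\delta_L\le1$ for large $L$.

The computation in (2.3) now gives $\|z_L\|\le\rho$, so $\|\varphi\|\le\rho+\delta_L$. By continuity, the assumed bound holds for all times.

**Proposition VIII.1.** *For the devices of Proposition VI.1 and large $L$, the solution of (2.1) is global and $z_L(0)=z_0$. As $L\to\infty$,*

$$
\sup_{\tau\ge0}\Big(\|\varphi-z_Le\|+\|\dot z_L-\mathcal V(z_L)\|+\Big|\frac{\eta_Ls}{E_F}-\eta\|z_L\|^2\Big|\Big)\to0,
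$$

*uniformly for $z_0$ in bounded sets.*

This uniformity allows us to transfer the long time behavior.

**Proposition VIII.2.** *Let $\mathcal C$ be a stable fixed point or an exponentially stable periodic orbit of the zero temperature model. Let $\mathcal Z\subset\mathcal H$ be a bounded set that $\mathcal C$ attracts uniformly. For large $L$ and every $z_0\in\mathcal Z$, the following statements hold.*

*i) If $\mathcal C$ is a fixed point, $\varphi(\tau)$ converges in $\mathcal X$ to a stationary solution of (2.1), independent of $z_0$. When the fixed point is unique and $\Phi'(u)\ne0$, $\mathcal Z$ can be any ball.*

*ii) If $\mathcal C$ is a cycle from Proposition V.1, $\mathcal Z$ can be a neighborhood of it. On every sufficiently late interval of one period, $z_L$ is within $o(1)$ of a translate of the periodic solution. Moreover,*

$$
\limsup_{t\to\infty}s(t)-\liminf_{t\to\infty}s(t)=\frac{E_F}{\eta_L}\Big(\max_{\mathcal C}U-\min_{\mathcal C}U+o(1)\Big)>0. \tag{8.7}
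$$

**Proof.** By Gronwall's inequality, on any interval of fixed length $T$, $z_L$ is within $C_T\delta_L$ of the exact one mode solution with the same starting value. Thus it enters a small neighborhood of $\mathcal C$.

Choose $T$ so that the exact flow halves the distance to $\mathcal C$ in that neighborhood. The distances $\Delta_j$ of $z_L$ from $\mathcal C$ at successive multiples of $T$ then satisfy $\Delta_{j+1}\le\Delta_j/2+C\delta_L$. Hence

$$
\limsup_{\tau\to\infty}\mathrm{dist}(z_L(\tau),\mathcal C)\le C\delta_L. \tag{8.8}
$$

One more application of Gronwall's inequality, together with Proposition VIII.1, proves *ii)*.

For *i)*, write $\mathcal C=\{z_*\}$, and for bounded functions define

$$
\mathrm{osc}\,f=\lim_{T\to\infty}\sup_{\tau,\tau'\ge T}\|f(\tau)-f(\tau')\|.
$$

Convolution with an integrable kernel increases this quantity by at most the $L^1$ norm of the kernel. The terms outside the integral in (8.5) converge. Therefore

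$$
\mathrm{osc}\,\mathcal R\le C\delta_L(\mathrm{osc}\,z_L+\mathrm{osc}\,\mathcal R).
$$

By (6.2) and the bound on $\mathcal R$, the polynomial $\mathcal E$ has Lipschitz constant $O(\delta_L)$ in $z_L$ and $O(1)$ in $\mathcal R$. By (8.8), the nonlinear remainder of $\mathcal V$ at $z_*$ has Lipschitz constant $O(\delta_L)$ along the late part of the orbit. The linearized semigroup decays exponentially, so Duhamel's formula in (8.6) gives

$$
\mathrm{osc}\,z_L\le C\delta_L\,\mathrm{osc}\,z_L+C\,\mathrm{osc}\,\mathcal R.
$$

For large $L$, these inequalities force $\mathrm{osc}\,z_L=\mathrm{osc}\,\mathcal R=0$. Hence $\varphi$ has a limit $\varphi_\infty$. Passing to the limit in (8.4), we get

$$
\varphi_\infty=\varphi_{sc}-E_FR(E_F\epsilon)\mathcal N(\varphi_\infty),
$$

which is the self-consistent Lippmann–Schwinger equation. The same two inequalities, applied to the difference of two limits, show that the limit is independent of $z_0$. The assertion about balls follows from Proposition III.1. ∎

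## IX. Qualitative discussion

Equation (3.2) explains how the static curve $\Phi$ controls the dynamics. A level oscillating at frequency $\omega$ about $u$ samples the supply at $u\pm\omega$. Indeed, at $\lambda=i\omega$,

$$
\mathrm{Re}\,[(\lambda+2\gamma)D]=\frac\gamma\omega\,[\Phi(u-\omega)-\Phi(u+\omega)].
$$

A Hopf bifurcation requires this difference to vanish. That is impossible when $\Phi$ has only one zero. It becomes possible when there are several zeros and the supply is asymmetric, as $\sqrt E(E_F-E)$ is.

In physical units, the cycles of Section V occur when the width times the charging shift is comparable to $E_F^2$. The limit of [6], in which the width tends to zero at fixed shift and fixed $E_F$, does not reach this regime. Our result therefore leaves the picture of [6] intact in that limit, but shows that damping is not a general property of the model.

The results have three restrictions. Propositions III.1 and IV.1 require $\gamma$ and $B$ to be independent of the charge, a property that we derive only for the devices of Section VI. Those devices have zero temperature and exponentially small $E_F$, and they use the piecewise linear Hartree potential of [6] rather than the full Poisson equation. Finally, we do not classify all the dynamics when several fixed points coexist, and we do not claim that the oscillations simulated in [2] have the origin found here.
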